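\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf LOCAL SCALING LIMIT AND EXACT GROWTH OF THE PROFILE OF THE UNIFORM INFINITE QUADRANGULATION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Gall and M\'enard found the scaling limit of the profile of distances in the uniform infinite planar quadrangulation, viewed as a random measure. We prove that the sizes of individual spheres converge, together with their discrete derivative. The derivative converges in every H\"older norm of exponent less than $1/2$, and a limit theorem for second differences shows that this range is optimal. We then establish a large deviation principle for the profile, valid at every speed, and a functional law of the iterated logarithm. Finally, we determine the exact almost sure upper and lower growth of both balls and spheres.
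\end{abstract}

\section{Introduction}

This paper is concerned with the number of vertices at a given distance from the root of the uniform infinite quadrangulation. This random planar map is the local limit of large uniform rooted quadrangulations of the sphere. Following the work of Angel and Schramm \cite{AS} on triangulations, it was constructed by Krikun \cite{Kr} and, from an infinite labeled tree, by Chassaing and Durhuus \cite{CD}. M\'enard \cite{Me} showed that the two constructions agree.

For $k\ge1$, let $N_k$ be the number of vertices at distance $k$ from the root vertex, and let $B_k$ be the ball of radius $k$. Le Gall and M\'enard \cite{LGM} proved that the rescaled contour functions of the labeled tree converge to a pair of conditioned Brownian snakes. They deduced the convergence in distribution, for the vague topology,
\begin{equation}\label{weak}
n^{-4}\sum_{k\ge1}N_k\,\delta_{k/n}\longrightarrow\mathcal J ,
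\end{equation}
and thus that of $n^{-4}\#B_n$. Up to normalization, $\mathcal J$ is the profile of the Brownian plane of Curien and Le Gall \cite{CLG}. Building on work with Perkins \cite{LGP}, Le Gall \cite{LGarea} proved that $\mathcal J$ has a continuously differentiable density $A$, the area of spheres, and that $(A,A')$ solves a stochastic differential equation.

The convergence \eqref{weak} only sees averages over a macroscopic range of radii. Our first result (Theorem \ref{local}) removes the averaging. Jointly with the convergence of contour functions,
\begin{equation}\label{intro-local}
\Big(\frac{N_{\lfloor nx\rfloor}}{n^3},\ \frac{N_{\lfloor nx\rfloor}-N_{\lfloor nx\rfloor-1}}{n^2}\Big)_{x\ge0}\longrightarrow\big(A(x),A'(x)\big)_{x\ge0}.
\end{equation}
After interpolation, this holds in every local H\"older norm of exponent $\alpha<1/2$, and these norms have uniformly bounded exponential moments. It fails for $\alpha=1/2$, because second differences have order $n^{3/2}$ and converge to a conditionally Gaussian sequence (Theorem \ref{second}).

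We next study atypical profiles. For \emph{every} sequence $a_n\to\infty$, the function $x\mapsto N_{nx}/(a_nn^3)$ satisfies a large deviation principle with speed $a_n$ and rate function
\[
I(\ell)=\frac1{36}\int_0^\infty\frac{\ell''(x)^2}{\ell(x)}\,dx
\]
(Theorem \ref{ldp}). For $a_n=\log\log n$, its set of limit points is almost surely $\{I\le1\}$ (Theorem \ref{strassen}), as in Strassen's theorem \cite{St}. Together with lower tail estimates, this gives the four almost sure envelopes of balls and spheres (Corollary \ref{limsup}, Theorems \ref{chung} and \ref{test}). With $\mathrm B$ the Beta function, and $(\eps_n)$ any positive nonincreasing sequence,
\begin{gather*}
\limsup_{n\to\infty}\frac{\#B_n}{n^4\log\log n}=\frac{192}{\mathrm B(\frac14,\frac14)^4},\qquad
\liminf_{n\to\infty}\frac{(\log\log n)^3\,\#B_n}{n^4}=\frac{243}{64},\\
\limsup_{n\to\infty}\frac{N_n}{n^3\log\log n}=\frac{162}{\mathrm B(\frac13,\frac16)^3},\qquad
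\liminf_{n\to\infty}\frac{N_n}{\eps_nn^3}=\begin{cases}\infty&\text{if }\sum\eps_n^2/n<\infty,\\0&\text{otherwise.}\end{cases}
\end{gather*}

The closest earlier results to \eqref{intro-local} concern finite trees with no positivity constraint on labels. Bousquet-M\'elou and Janson \cite{BMJ} and Devroye and Janson \cite{DJ} proved the uniform convergence of their label profiles. The uniform convergence of the first coordinate in \eqref{intro-local} could presumably also be derived from \cite{BMJ} and the coupling of \cite{CLG}. Chapuy and Marckert \cite{CM} obtained the convergence of the derivative for binary trees, and the H\"older threshold $1/2$ for its limit. They also pointed out the Gaussian nature of second differences in that model. Metz-Donnadieu \cite{MD} has announced a similar convergence for edge profiles of forests with increments $\pm1$. As for almost sure growth, Angel \cite{An} determined the volume of balls in the infinite triangulation up to powers of $\log n$. In the Brownian sphere, Le Gall \cite{LGH} identified the order $r^4\log\log(1/r)$ of the upper envelope of small balls, without the constant. We know of no earlier version of the large deviation principle or of the four exact laws above.

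Our main tool is the recursion for generating functions of labeled trees that was solved by Bouttier, Di Francesco and Guitter \cite{BDG}. With general weights on labels it cannot be solved explicitly, so we choose the solution first and read off the weights. The argument relies on the explicit law of the tree, and we do not treat other classes of maps.

Section \ref{sec:prel} recalls the tree and sets up this change of measure. The limit theorems in distribution are proved in Section \ref{sec:local}, large deviations in Section \ref{sec:ldp}, and the almost sure laws in Section \ref{sec:as}.

\smallskip
{\it Notation.} We set $\N=\{1,2,\ldots\}$. For sequences, $\ip uv=\sum_ku_kv_k$ and $\Delta u_k=u_{k+1}-2u_k+u_{k-1}$. Products and functions of sequences are taken pointwise. The positive constants $c,C$ may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. For a random variable $Z$ we use the Orlicz norm $\|Z\|_*=\inf\{t>0:\E e^{|Z|/t}\le2\}$.

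\section{Preliminaries}\label{sec:prel}

\subsection{The uniform infinite well-labeled tree}

A labeled tree is here a rooted plane tree whose vertices carry labels in $\N$ that differ by at most one along each edge. Its profile $N(\theta)$ is the sequence counting the vertices with each label, and $|\theta|$ is its number of edges. Set
\[
w_k=\frac{2k(k+3)}{(k+1)(k+2)},\qquad h_k=5k^4+30k^3+59k^2+42k+4,\qquad M(j,k)=\frac{w_jw_k}{12}\one_{\{|j-k|\le1\}}.
\]
The matrix $M$ is indexed by $\N$ and is symmetric. We have the identity of rational functions
\begin{equation}\label{rec}
w_k\Big(1-\frac{w_{k-1}+w_k+w_{k+1}}{12}\Big)=1 ,
\end{equation}
so that $M1=w-1<1$. We also have $Mh=h$.\footnote{The leading coefficient of $h$ is misprinted in the arXiv version of \cite{LGM}.} The formula $\widehat\rho_l(\theta)=12^{-|\theta|}/w_l$ defines a probability measure on finite labeled trees with root label $l$, see \cite{CD}.

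\begin{theorem}[\cite{CD,Me}]
Let $(X_i)_{i\ge0}$ be the Markov chain started at $1$ with kernel $\Pi(j,k)=M(j,k)h_k/h_j$. Label the vertices of an infinite spine by $X_0,X_1,\ldots$. Given $X$, graft on each side of the $i$-th vertex a tree with law $\widehat\rho_{X_i}$, all these trees being independent. The profile of the resulting tree $\Theta$ is distributed as the sequence $(N_k)_{k\ge1}$ of the uniform infinite quadrangulation.
\end{theorem}

From now on $N=N(\Theta)$, with $N_k=0$ for $k\le0$, so that $\#B_n=1+N_1+\cdots+N_n$. Let $(C^{(L)},V^{(L)})$ and $(C^{(R)},V^{(R)})$ record heights and labels along the contours of the two sides of the spine, and put
\[
\Xi^{(n)}=\Big(\big(n^{-2}C^{(S)}(n^4t),\ \sqrt{3/2}\;n^{-1}V^{(S)}(n^4t)\big)_{t\ge0}\Big)_{S\in\{L,R\}}.
\]

\begin{theorem}[{\cite[Theorems 5 and 6]{LGM}}]\label{lgm}
The sequence $\Xi^{(n)}$ converges in distribution in $C(\R_+,\R^2)^2$ to $\Xi=(\zeta^{(S)},\widehat W^{(S)})_{S\in\{L,R\}}$, the lifetime and endpoint processes of a pair of correlated eternal conditioned Brownian snakes. Jointly with this convergence, \eqref{weak} holds with
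\[
\int f\,d\mathcal J=\frac12\sum_{S\in\{L,R\}}\int_0^\infty f\big(\sqrt{2/3}\;\widehat W^{(S)}_t\big)\,dt .
\]
\end{theorem}

The joint form is what the proof in \cite{LGM} gives, since it approximates the profile in probability by continuous functionals of $\Xi^{(n)}$.

\subsection{The Green function}

Let $\tilde h_k=\frac{2k+3}{k(k+1)(k+2)(k+3)}$, which is half the logarithmic derivative of $w$. Differentiating \eqref{rec} gives $M\tilde h(k)=\tilde h_k$ for $k\ge2$. Thus $\tilde h/h$ is $\Pi$-harmonic away from $1$ and decreases to $0$. Hence the chain is transient, and from $j$ it hits $k$ with probability $1\wedge\frac{\tilde h_jh_k}{h_j\tilde h_k}$. Its mean number of visits to $k$ is $G(j,k)h_k/h_j$, where $G=\sum_{p\ge0}M^p$. The Wronskian $M(k,k+1)(h_{k+1}\tilde h_k-h_k\tilde h_{k+1})$ is constant and equal to $70/3$. It follows that
\begin{equation}\label{green}
G(j,k)=\tfrac3{70}\,h_{j\wedge k}\,\tilde h_{j\vee k}\asymp(j\wedge k)^4(j\vee k)^{-3},
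\end{equation}
and the ratio of the last two expressions tends to $3/7$ as $j\wedge k\to\infty$.

We write $\E_l$ when the chain starts from $l$, and $T_k$ for the hitting time of $k$. From any starting point, the mean number of visits to $k$ is at most $G(k,k)\le Ck$. Expanding $\prod_i(1+(e^{V(X_i)}-1))$ and using the Markov property, we get Khasminskii's bound: if $V\ge0$ and $\sum_kkV_k$ is small enough, then
\begin{equation}\label{khas}
\E_l\exp\sum_{i\ge0}V(X_i)\le1+C\sum_kkV_k\le2 .
\end{equation}

\subsection{Exponential tilting}

Let $M'$ be a nonnegative matrix with the same support as $M$. We denote by $\rho_l^{M'}$ the law of the multitype Galton--Watson tree with root label $l$ in which a vertex with label $k$ has children with labels $j_1,\ldots,j_p$ with probability $(1+M'1(k))^{-p-1}\prod_iM'(k,j_i)$. The number of children is geometric, and the mean matrix is $M'$. If $M''\le M'$, we obtain $\rho_l^{M''}$ from $\rho_l^{M'}$ by erasing children, with their descendants, independently with probabilities $1-M''(k,j)/M'(k,j)$. Since $1+M1=w$, we have $\rho^M_l=\widehat\rho_l$.

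Call $\phi:\N\to\R$ \emph{admissible} if $M(e^\phi-1)<1$, and then set
\[
\Lambda\phi=-\log\big(1-M(e^\phi-1)\big),\qquad F\phi=\phi-\Lambda\phi,\qquad M^\phi(k,j)=e^{\Lambda\phi(k)}M(k,j)e^{\phi_j}.
\]
The map $\Lambda$ is the log-Laplace transform of the offspring law. It is increasing and convex, and its Jacobian matrix is $M^\phi$. If $|\phi|\le1/4$,
\begin{equation}\label{taylor}
\Lambda\phi\le M\phi+2M(\phi^2),\qquad\Lambda\phi=M\phi+\tfrac12\big(M(\phi^2)+(M\phi)^2\big)+O\big(M(|\phi|^3)\big).
\end{equation}
For $g:\N\to\R$, put $\Psi g(l)=\log\widehat\rho_l(e^{\ip{N(\theta)}g})$. This is an increasing function of $g$.

\begin{lemma}\label{tilt}
\begin{itemize}
\item[\rm(i)] If $\phi$ is admissible and $g\le F\phi$, then $\Psi g\le\phi$ and $F\Psi g=g$.
\item[\rm(ii)] There is $c_0>0$ such that $\Psi F\phi=\phi$ whenever $\phi^+$ has finite support and $\sum_kk\phi^+_k\le c_0$.
\item[\rm(iii)] If $g$ has finite support and $\psi=\Psi g$ is finite, then $\psi\ge Gg$ and
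\[
\E e^{\ip Ng}=\E\exp\sum_{i\ge0}V(X_i),\qquad\text{where }V=2\psi-g=\psi+\Lambda\psi .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Multiplying the likelihood ratios of the offspring laws, we find for every finite tree $\theta$ that $\rho_l^{M^\phi}(\theta)=e^{\ip{N(\theta)}{F\phi}-\phi_l}\,\widehat\rho_l(\theta)$. Hence $\Psi F\phi(l)=\phi_l+\log\rho_l^{M^\phi}(|\theta|<\infty)$. This gives the inequality in (i). The identity $\Psi g=g+\Lambda\Psi g$ is the decomposition at the root.

For (ii) we must show that the tilted tree is finite. We have $M^\phi\le M':=(1+\beta)M$, where $\beta=CM\phi^+$ has finite support and multiplies the rows. If $c_0$ is small, \eqref{khas} gives
\[
\sum_{p\ge0}M'^p(\beta h)(l)=h_l\,\E_l\Big[\prod_{i\ge0}(1+\beta(X_i))-1\Big]<\infty .
\]
So under $\rho^{M'}_l$ only finitely many vertices have their label in the support of $\beta$. All other vertices reproduce as under $\widehat\rho$, and the tree is therefore finite. By erasing, the same holds under $\rho_l^{M^\phi}$.

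In (iii), $\psi\ge Gg$ is Jensen's inequality. Given $X$, the variable $e^{\ip Ng}$ is a product of independent factors with means $e^{V(X_i)}$, because the two trees at a spine vertex share their root. All but finitely many factors equal $1$. Restrict to the event that all factors after the $p$-th equal $1$, and let $p\to\infty$. This shows that the mean of the product is the product of the means.
\end{proof}

\section{Local scaling limit of the profile}\label{sec:local}

\subsection{Convergence of the profile and of its derivative}

Extend $N$ to $\R$ by linear interpolation, and set
\[
A^{(n)}(x)=n^{-3}\int_{nx-1}^{nx}N_t\,dt,\qquad x\ge0 .
\]
The derivative $\dot A^{(n)}$ is linear between points of $n^{-1}\Z$, and
\begin{equation}\label{interp}
\dot A^{(n)}(k/n)=n^{-2}(N_k-N_{k-1}),\qquad n^{-3}N_k=A^{(n)}(k/n)+\tfrac1{2n}\dot A^{(n)}(k/n).
\end{equation}
If $f$ is continuous with compact support, then $\int fA^{(n)}=n^{-4}\ip N{f_n}$, where $f_n(k)$ is a weighted average of $f$ over $[\frac{k-1}n,\frac{k+2}n]$.

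Let $\cH$ be the Fr\'echet space of all $\ell\in C^1(\R_+)$ with $\ell(0)=\ell'(0)=0$ for which all the seminorms
\[
\|\ell\|_{\alpha,K}=\sup_{0\le x<y\le K}\frac{|\ell'(y)-\ell'(x)|}{(y-x)^\alpha},\qquad0<\alpha<\tfrac12,\quad K>0,
\]
are finite. This space is separable, and its closed bounded sets are compact by the Arzel\`a--Ascoli theorem. On such sets its topology therefore agrees with the \emph{vague} topology, generated by the maps $\ell\mapsto\int f\ell$ for $f\in C_c(0,\infty)$.

\begin{theorem}\label{local}
The measure $\mathcal J$ has a density $A\in\cH$, and $(\Xi^{(n)},A^{(n)})$ converges in distribution to $(\Xi,A)$ in $C(\R_+,\R^2)^2\times\cH$. Moreover, for $\alpha<1/2$ and $K>0$,
\begin{equation}\label{expmom}
\sup_n\big\|\,\|A^{(n)}\|_{\alpha,K}\big\|_*<\infty .
\end{equation}
In particular \eqref{intro-local} holds, with convergence of all moments.
\end{theorem}

In the notation of \cite{LGarea}, $A(x)=\frac12\sqrt{3/2}\,L^\infty_{x\sqrt{3/2}}$. The proof rests on the following bound for linear statistics of the profile.

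\begin{proposition}\label{linear}
If $g$ has finite support, $u=Gg$ and $n\ge1$, then
\[
\|\ip Ng\|_*^2\le\frac Cn\sum_k(k\vee n)^4u_k^2 .
\]
\end{proposition}

\begin{proof}
Write $\bar k=k\vee n$. By homogeneity, and since $g$ can be replaced by $-g$, it is enough to find an absolute constant $\eta>0$ such that $\sum\bar k^4u_k^2\le\eta^2n$ implies $\E e^{\ip Ng}\le2$. Put
\[
\omega_k=n\bar k^{-3},\qquad v=GM(4u^2+\eta^2\omega^2).
\]
By \eqref{green}, $GM(k,j)\le G(k,j)\le C\bar k^{-3}\bar\jmath^{\,4}$. Since $\sum\bar k^{-2}\le2/n$, this yields $0\le v\le C\eta^2\omega$. For small $\eta$ we thus have $4v^2\le\eta^2\omega^2$ and $|u+v|\le1/4$. Then \eqref{taylor} gives
\[
F(u+v)\ge(1-M)(u+v)-4M(u^2+v^2)=g+M(\eta^2\omega^2-4v^2)\ge g .
\]
By Lemma \ref{tilt}(i), $\Psi g\le u+v$, so that $2\Psi g-g\le|u|+M|u|+2v$. The Cauchy--Schwarz inequality gives $\sum k|u_k|\le C\eta$, and we also have $\sum kv_k\le C\eta^2$. We conclude by Lemma \ref{tilt}(iii) and \eqref{khas}.
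\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Set $Y=(1-M)N$. Apply Proposition \ref{linear} to $g=\one_{\{n\}}$, and to $g=(1-M)u$ with $u$ supported in $[1,n]$. We get
\begin{equation}\label{Ybound}
\|N_n\|_*\le Cn^3,\qquad\|\ip Yu\|_*\le Cn^{3/2}\|u\|_2 .
\end{equation}
Since $3M(k,j)=1+O(k^{-2})$ for $|j-k|\le1$, the first bound implies
\begin{equation}\label{DY}
\|\Delta N_k+3Y_k\|_*\le Ck .
\end{equation}
Taking for $u$ the indicator of an interval, we obtain $\|\sum_{k=i}^{j-1}\Delta N_k\|_*\le Cj^{3/2}(j-i)^{1/2}$ for $0\le i<j$. Hence
\begin{equation}\label{incr}
\|\dot A^{(n)}(y)-\dot A^{(n)}(x)\|_*\le C(y+1/n)^{3/2}(y-x)^{1/2},\qquad0\le x<y .
\end{equation}
The Orlicz norm of a maximum of $2^p$ variables is at most $C(p+1)$ times the largest of their norms. Dyadic chaining therefore bounds the left side of \eqref{expmom} by a multiple of $\sum_p(p+1)2^{p(\alpha-1/2)}$, which is finite.

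It follows that $(\Xi^{(n)},A^{(n)})$ is tight. By Theorem \ref{lgm}, any subsequential limit $(\Xi,A)$ satisfies $\int fA=\int f\,d\mathcal J$ for all $f\in C_c(\R_+)$. This determines $A$ as a function of $\Xi$.
\end{proof}

We record a consequence of \eqref{expmom}. Let $C_p$ be its left side for $\alpha=\frac12-\frac1p$ and $K=p$, and let $\Upsilon(\ell)=\sum_{p\ge3}2^{-p}C_p^{-1}\|\ell\|_{1/2-1/p,\,p}$. The sets $\{\Upsilon\le L\}$ are compact in $\cH$, and $\E e^{\Upsilon(A^{(n)})}\le2$ by convexity. Thus
\begin{equation}\label{exptight}
\PP\big(\Upsilon(A^{(n)}/a)>L\big)\le2e^{-La}\qquad\text{for all }a,L>0\text{ and }n\ge1 .
\end{equation}

\subsection{Second differences}

\begin{theorem}\label{second}
Let $(\xi_j)_{j\in\Z}$ be a centered stationary Gaussian sequence, independent of $A$, whose covariance equals $12,2,1$ at lags $0,1,2$ and vanishes at larger lags. For every $x>0$,
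\[
\Big(A^{(n)},\big(n^{-3/2}\Delta N_{\lfloor nx\rfloor+j}\big)_{j\in\Z}\Big)\longrightarrow\Big(A,\big(\sqrt{A(x)}\,\xi_j\big)_{j\in\Z}\Big)
\]
in distribution in $\cH\times\R^\Z$. Consequently $\|A^{(n)}\|_{1/2,K}\to\infty$ in probability, for every $K>0$.
\end{theorem}

\begin{proof}
By \eqref{Ybound}, the pair $(A^{(n)},(n^{-3/2}Y_{\lfloor nx\rfloor+j})_j)$ is tight. Let $(A,Z)$ be a subsequential limit. Fix a nonnegative $f\in C_c(0,\infty)$ and a finitely supported $u:\Z\to\R$ with $\|u\|_2$ small. Put
\[
g=-n^{-4}f(\cdot/n),\qquad\psi=\Psi g,\qquad\phi=n^{-3/2}u(\cdot-\lfloor nx\rfloor),\qquad g'=F(\psi+\phi).
\]
We have $-Cn^{-2}\le Gg\le\psi\le0$. The sequences $g'$ and $g=F\psi$ differ only at a bounded number of sites near $nx$, and there Taylor's formula gives
\[
g'=g+(1-M)\phi-\tfrac12\big(M(\phi^2)+(M\phi)^2\big)+O(n^{-7/2}).
\]
Hence $\ip N{g'}$ converges in distribution, along the subsequence, to
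\[
-\int fA+\ip Zu-\tfrac12q(u)A(x),\qquad\text{where}\quad q(u)=\sum_j\Big(u_j^2+\tfrac19(u_{j-1}+u_j+u_{j+1})^2\Big).
\]
By \eqref{Ybound} and the smallness of $\|u\|_2$, the variables $e^{\ip N{g'}}$ are bounded in $L^2$ for large $n$. Their expectations therefore converge as well.

On the other hand, $\sum k|\phi_k|\to0$, so that $\Psi g'=\psi+\phi$ by Lemma \ref{tilt}(ii). The potentials that Lemma \ref{tilt}(iii) attaches to $g$ and $g'$ thus differ by $O(n^{-3/2})$ at a bounded number of sites, and the first one is nonpositive. By \eqref{khas}, $\E e^{\ip N{g'}}-\E e^{\ip Ng}\to0$. We obtain
\[
\E\big[e^{\ip Zu-q(u)A(x)/2}\,e^{-\int fA}\big]=\E\big[e^{-\int fA}\big].
\]
As $f$ is arbitrary, $\E[e^{\ip Zu}\mid A]=e^{q(u)A(x)/2}$. So $Z$ is centered Gaussian given $A$. The convergence now follows from \eqref{DY}, since $9q$ is the covariance form of $\xi$.

For the last assertion, $\|A^{(n)}\|_{1/2,K}\ge n^{-3/2}|\Delta N_k|$ whenever $k+1\le Kn$. It remains to note that $\sup_j|\xi_j|=\infty$ and that $A(x)>0$ a.s.\ \cite[Proposition 1]{LGarea}.
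\end{proof}

\section{Large deviations of the profile}\label{sec:ldp}

For $\ell\in\cH$, set $I(\ell)=\frac1{36}\int_0^\infty\ell''^2/\ell$ if $\ell\ge0$ and $\ell'$ is locally absolutely continuous on $\R_+$, with the convention $0/0=0$. Otherwise set $I(\ell)=\infty$. This functional is homogeneous of degree one and invariant under $\ell\mapsto s^{-3}\ell(s\,\cdot)$.

\begin{theorem}\label{ldp}
For every sequence $a_n\to\infty$, the variables $A^{(n)}/a_n$ satisfy a large deviation principle in $\cH$ with speed $a_n$ and good rate function $I$.
\end{theorem}

\begin{remark}
The same principle holds for $A/a$ as $a\to\infty$, by choosing $n$ so large in terms of $a$ that the laws of $A^{(n)}/a$ and $A/a$ are within Prokhorov distance $e^{-a^2}$. The functional $I$ is the Freidlin--Wentzell action that one would guess from the martingale part of the equation in \cite{LGarea}. We do not use that equation.
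\end{remark}

\subsection{The rate function}

Let $Hf=-\frac13f''+4x^{-2}f$, which is the scaling limit of $n^2(1-M)$. The solutions of $Hf=0$ are spanned by $x^4$ and $x^{-3}$. Call $\ell$ \emph{regular} if it is smooth and positive on $(0,\infty)$, proportional to $x^4$ near $0$, and proportional to $x^{-3}$ near $\infty$. In that case $H\ell\in C_c^\infty(0,\infty)$ and
\begin{equation}\label{contgreen}
\ell(x)=\frac37\int_0^\infty(x\wedge y)^4(x\vee y)^{-3}H\ell(y)\,dy .
\end{equation}

\begin{lemma}\label{rate}
Let $\ell\in\cH$ be nonnegative.
\begin{itemize}
\item[\rm(i)] If $I(\ell)<\infty$, then $\ell'(x)=o(x^2)$ and $\ell(x)=o(x^3)$ at $0$ and at $\infty$, and $I(\ell)=\int(H\ell)^2/(4\ell)$.
\item[\rm(ii)] If $x^{-2}\ell'(x)$ is bounded, then $I(\ell)\le\sup\{\int\ell\,(Hf-f^2):f\in C_c^\infty(0,\infty)\}$.
\item[\rm(iii)] If $I(\ell)<\infty$, there are regular functions $\ell_p\to\ell$, locally uniformly, with $\limsup I(\ell_p)\le I(\ell)$.
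\end{itemize}
\end{lemma}

\begin{proof}
(i) For $x<y$ we have $|\ell'(y)-\ell'(x)|^2\le\int_x^y\ell''^2/\ell\cdot\int_0^y\ell$, and $\int_0^y\ell\le y^2\sup_{[0,y]}|\ell'|$. Taking $x=0$ gives $\sup_{[0,y]}|\ell'|\le y^2\int_0^y\ell''^2/\ell$. This is $o(y^2)$ at $0$ and $O(y^2)$ at $\infty$. The same inequality with $x$ large and fixed then gives $o(y^2)$ at $\infty$. The formula for $I$ follows from the identity
\begin{equation}\label{ibp}
\int_x^y\frac{\ell''^2}{36\ell}=\int_x^y\frac{(H\ell)^2}{4\ell}+\frac23\Big[\frac{\ell'(t)}{t^2}+\frac{2\ell(t)}{t^3}\Big]_x^y,\qquad0<x<y .
\end{equation}

(ii) Suppose that the supremum $S$ is finite. Replacing $f$ by its multiples, we get $(\int\ell\,Hf)^2\le4S\int f^2\ell$. By the Riesz representation theorem, $H\ell=2f_0\ell$ as distributions on $(0,\infty)$, with $\int f_0^2\ell\le S$. Then \eqref{ibp} holds, and its boundary term is bounded. So $\int\ell''^2/\ell<\infty$, which also makes $\ell''$ integrable near $0$. Now (i) gives $I(\ell)=\int f_0^2\ell\le S$.

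(iii) The function $(y,z)\mapsto y^2/z$ is convex and subadditive. Extend $\ell$ by $0$ to the negative axis. Convolution with a smooth probability density on $[\delta,2\delta]$ then does not increase $I$, so we may assume that $\ell$ is smooth and vanishes near $0$. Fix a regular function $e$ and a smooth $\chi$ with $\one_{[0,1]}\le\chi\le\one_{[0,2]}$ on $\R_+$. With $e_b=b^3e(\cdot/b)$, the function $\tilde\ell=\chi(\cdot/b)\ell+\delta e_b$ is regular and tends to $\ell$ locally uniformly as $b\to\infty$. By (i), $\tilde\ell''=\chi(\cdot/b)\ell''+\delta e_b''+r$, where $r=o(b)$ is supported in $[b,2b]$. Since $e_b\asymp b^3$ on that interval, subadditivity gives $I(\tilde\ell)\le I(\ell)+2\delta I(e)+o(1)/\delta$. Let $b\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{Exponential estimates and proof of the principle}

Let $f\in C_c^\infty(0,\infty)$ and $\phi=n^{-2}f(\cdot/n)$. We have $3M(k,j)=1-4k^{-2}+O(k^{-3})$ for $|j-k|\le1$. So \eqref{taylor} gives, uniformly in $k$,
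\begin{equation}\label{Flimit}
n^4F\phi(k)=(Hf-f^2)(k/n)+o(1).
\end{equation}

\begin{proposition}\label{upper}
Let $J\subset(0,\infty)$ be a compact interval whose interior contains the support of $f$. Let $\eps>0$ and $g=F\phi-\eps n^{-4}\one_{nJ}$. Then $\limsup_n\E e^{\ip Ng}<\infty$.
\end{proposition}

\begin{proof}
Constants may depend on $f,J,\eps$, and $n$ is large. We have $|g|\le Cn^{-4}\one_{nJ}$, and $\psi=\Psi g$ satisfies $Gg\le\psi\le\phi$. Thus $|\psi|\le Cn^{-2}$, and $u=\phi-\psi\ge0$ satisfies $u_1\le Cn^{-6}$ by \eqref{green}. By convexity,
\[
u=\eps n^{-4}\one_{nJ}+\Lambda\phi-\Lambda\psi\ge\eps n^{-4}\one_{nJ}+M^\psi u .
\]
Iterating, we get $\sum_p(M^\psi)^p\one_{nJ}(1)\le Cn^{-2}$. The potential $V=\psi+\Lambda\psi$ is at most $\phi+\Lambda\phi\le Cn^{-2}\one_{nJ}$. A telescoping sum then shows that
\[
\exp\sum_{i\ge0}V(X_i)\le1+Cn^{-2}\sum_{p\ge0}\one_{nJ}(X_p)\exp\sum_{i<p}V(X_i).
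\]
From the definitions of $\Pi$ and $M^\psi$,
\[
\E\Big[\one_{\{X_p=k\}}\exp\sum_{i<p}V(X_i)\Big]=e^{\psi_1-\psi_k}(M^\psi)^p(1,k)\,\frac{h_k}{h_1}.
\]
Since $h_k\le Cn^4$ on $nJ$, the result follows from Lemma \ref{tilt}(iii).
\end{proof}

\begin{proposition}\label{lower}
If $\ell$ is regular and $O$ is a vague neighborhood of $\ell$, then
\[
\liminf_{n\to\infty}a_n^{-1}\log\PP(A^{(n)}/a_n\in O)\ge-I(\ell).
\]
\end{proposition}

\begin{proof}
We first make the spine return many times to level $n$, at a small cost. We then tilt the trees grafted on these excursions so that their mean profile has the required shape.

We may assume that $O$ is defined by finitely many test functions, supported in the interior of a compact interval $J\subset(0,\infty)$. Fix $\eps\in(0,1)$. Constants may depend on $\ell$ and $O$ but not on $\eps$, and $n$ is large. Set
\[
\gamma_k=a_nn\,H\ell(k/n),\qquad U=G\gamma,\qquad q_k=\frac{G(k,n)}{G(n,n)}\asymp(k/n)^4\wedge(n/k)^3 .
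\]
By \eqref{green} and \eqref{contgreen}, $U_k=a_nn^3(\ell(k/n)+o(1))$ uniformly for $k/n$ in compact subsets of $(0,\infty)$. Below the support of $\gamma$ the sequence $U$ is proportional to $h$, and above it to $\tilde h$. Hence $U\asymp a_nn^3q$ on all of $\N$. Moreover $MU=U-\gamma$, and by Lemma \ref{rate}(i),
\begin{equation}\label{gammaU}
|\gamma|\le Cn^{-2}U,\qquad\sum_k\frac{\gamma_k^2}{4U_k}=a_n\big(I(\ell)+o(1)\big).
\end{equation}

{\it Step 1: the spine.} Let $p=\lceil\eps a_nn\rceil$, and let $r=1-1/G(n,n)$ be the return probability to $n$. We condition $X$ to return at least $p$ times to $n$. This event has probability $r^p\ge e^{-3\eps a_n}$. The first $p$ excursions from $n$ are then i.i.d., and removing them leaves an independent copy of $X$. Let $\sigma_k$ be twice the number of visits to $k$ during these excursions, final points excluded. Then
\[
N=N'+N''-\sigma/2 .
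\]
Here $N'$ has the unconditioned law of $N$ and is independent of $(\sigma,N'')$. Given $\sigma$, the sequence $N''$ is the profile of a forest of independent trees, $\sigma_k$ of which have law $\widehat\rho_k$.

The probability of an excursion is the product of the entries of $M$ along it, divided by $r$. The total $M$-weight of paths from $k$ stopped at $n$ is $q_k$. By the symmetry of $M$, the number of visits to $k\ne n$ in one excursion thus has mean $q_k^2/r$ and second moment at most $2G(k,k)q_k^2/r$. So $2pq_k^2\le\E\sigma_k\le Cpq_k^2$ and $\operatorname{Var}\sigma_k\le Cpkq_k^2$ for all $k$, and
\[
\E\sum_k\frac{\sigma_k^2}{U_k}\le C\,\frac{p^2n+pn^2}{a_nn^3}\le C\eps^2a_n .
\]
Call $k\in nJ$ good if $\sigma_k\ge pq_k^2$. By Chebyshev's inequality this fails with probability at most $Cn/p$. Therefore, with probability at least $1/2$,
\begin{equation}\label{goodsigma}
\sum_k\sigma_k^2/U_k\le C\eps^2a_n\quad\text{and all but $na_n^{-1/2}$ sites of $nJ$ are good.}
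\end{equation}
We fix such a $\sigma$, and the estimates below are uniform in this choice. By the Cauchy--Schwarz inequality, $\sum_{k\in nJ}\sigma_k\le Ca_nn^2$.

{\it Step 2: the tilted forest.} Put $\bar U=\sigma+MU$, $1+\beta=U/\bar U$ and $M'=(1+\beta)M$. Then $\beta=(\gamma-\sigma)/\bar U$ has finite support, and $0<1+\beta\le2$. Let $\PP'$ be the law of the forest when $\widehat\rho_k$ is replaced by $\rho_k^{M'}$.

We claim that $\E'N''=\bar U$. Since $\bar U=\sigma+\bar UM'$, the mean $\E'N''=\sum_i\sigma M'^i$ is at most $\bar U$. In particular the forest has finite mean size. The difference $D=\bar U-\E'N''\ge0$ solves $D=M((1+\beta)D)$, so that
\[
\ip\sigma{(1+\beta)D}=\ip{\bar U-MU}{(1+\beta)D}=\ip UD-\ip UD=0 .
\]
Hence $D_n=0$, and then $D=0$ by irreducibility.

Let $f$ be one of the test functions, and let $g$ be the restriction of $f_n$ to the good sites. By \eqref{goodsigma}, $\E'|\ip{N''}{f_n-g}|=o(a_nn^4)$. At good sites $(1+\beta)\sigma\ge c(\sigma\wedge U)\ge cp$. As $U=(1+\beta)\sigma+M'U$, the sequence $v=\sum_iM'^ig$ satisfies $|v|\le CU/p$. Now $\ip{N''}g-\ip\sigma v$ is a sum of martingale differences, one for each vertex in a depth-first exploration. For a vertex with label $k$, the term is the sum of $v$ over the labels of its children, minus $M'v(k)$. Its variance is $M'(v^2)(k)+(M'v(k))^2\le3M'(v^2)(k)$. Thus
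\[
\operatorname{Var}'\ip{N''}g\le3\ip{MU}{v^2}\le Cp^{-2}\sum_kU_k^3\le C\eps^{-2}a_nn^8=o(a_n^2n^8).
\]
We have shown that $\ip{N''}{f_n}/(a_nn^4)\to\int f\ell$ in $\PP'$-probability.

{\it Step 3: the cost.} The relative entropy of $\PP'$ with respect to the original law of the forest is $\mathrm{Ent}=\sum_k\bar U_k\kappa_k(\beta_k)$. Here $\kappa_k(b)$ is the entropy of the geometric law with mean $s(1+b)$ relative to the one with mean $s=w_k-1<1$. We have $\kappa_k(0)=\kappa_k'(0)=0$ and
\[
\kappa_k''(b)=\frac s{(1+b)(1+s+sb)}\le\frac1{(1+b)(2+b)} .
\]
So $\kappa_k(b)\le b^2$ for all $b>-1$, and $\kappa_k(b)\le(\frac14+o(1))b^2$ as $b\to0$, uniformly in $k$. If $\sigma_k\le U_k/n$, then $\beta_k=O(1/n)$. If not, then $|\gamma_k|\le\sigma_k$ and $\bar U_k\ge U_k$. In both cases
\[
\bar U_k\kappa_k(\beta_k)\le(1+o(1))\,\frac{(|\gamma_k|+4\sigma_k)^2}{4U_k}.
\]
By \eqref{gammaU} and \eqref{goodsigma}, $\mathrm{Ent}\le a_n(\sqrt{I(\ell)}+C\eps)^2$.

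By Jensen's inequality, an event $E$ has probability at least $\exp(-(\mathrm{Ent}+1)/\PP'(E))$ under the original law. We apply this to the event, of $\PP'$-probability $1-o(1)$, that $\ip{N''}{f_n}/(a_nn^4)$ is close to $\int f\ell$ for each test function. The contributions of $\sigma$ and $N'$ are $o(a_nn^4)$, the latter in probability. So the lower limit in the statement is at least $-3\eps-(\sqrt{I(\ell)}+C\eps)^2$. Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ldp}]
Fix $\ell\in\cH$ and $L<I(\ell)$. We claim that $\PP(A^{(n)}/a_n\in O)\le e^{-La_n}$ for some neighborhood $O$ of $\ell$ and all large $n$. This is trivial if $\ell$ takes a negative value. If $y^{-2}\ell'(y)$ is unbounded, it follows from \eqref{incr} with $x=0$ and a suitable $y$. Otherwise Lemma \ref{rate}(ii) provides $f,J,\eps$ as in Proposition \ref{upper} with $\int\ell(Hf-f^2)-\eps\int_J\ell>L+\eps$. For small $O$, \eqref{interp} and \eqref{Flimit} show that $A^{(n)}/a_n\in O$ implies $\ip Ng\ge(L+\eps)a_n$. The claim follows from Markov's inequality.

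Conversely, suppose that $I(\ell)<\infty$, and let $O$ be an open subset of $\cH$ containing $\ell$. For $L>I(\ell)$, the complement $O'$ of the compact set $\{\Upsilon\le L\}\setminus O$ is a vaguely open neighborhood of $\ell$. Lemma \ref{rate}(iii) and Proposition \ref{lower} give $\liminf a_n^{-1}\log\PP(A^{(n)}/a_n\in O')\ge-I(\ell)$. By \eqref{exptight}, the same bound holds for $O$.

These matching local bounds give the lower semicontinuity of $I$ and a weak large deviation principle. The exponential tightness \eqref{exptight} upgrades it to a full principle with a good rate function \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}.
\end{proof}

\section{Almost sure growth of balls and spheres}\label{sec:as}

We need some independence between scales. Let $n_j=j^{10j}$ and $b_j=j^5n_j$, so that $b_{j-1}\le j^{-5}n_j$. For $j\ge2$, let $N^{[j]}\le N$ be the profile of the spine vertices with indices in $[T_{b_{j-1}},T_{b_j})$, together with the trees grafted on them. By the strong Markov property, the $N^{[j]}$ are independent.

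\begin{lemma}\label{pieces}
For every $K>0$, $\ \sum_j\PP\big(\sum_{k\le Kn_j}(N_k-N_k^{[j]})>n_j^4/j\big)<\infty$.
\end{lemma}

\begin{proof}
A tree with law $\widehat\rho_l$ has on average $G(l,k)\le C\min(l,k^4l^{-3})$ vertices with label $k$. Before $T_{b_{j-1}}$, the spine only visits labels $l<b_{j-1}$, each at most $Cl$ times on average. After $T_{b_j}$, it visits $l$ at most $Cl\min(1,(l/b_j)^7)$ times on average. Hence $\E[N_k-N_k^{[j]}]\le C(b_{j-1}^3+k^4/b_j)$, and the probabilities are $O(j^{-4})$.
\end{proof}

\subsection{A functional law of the iterated logarithm}

\begin{theorem}\label{strassen}
Almost surely, the sequence $(A^{(n)}/\log\log n)_{n\ge3}$ is relatively compact in $\cH$, and its set of limit points is $\mathcal K=\{I\le1\}$.
\end{theorem}

\begin{proof}
Take $a_n=\log\log n$. Since $I$ is a good rate function, its infimum outside any open neighborhood of the compact set $\mathcal K$ exceeds $1$. By Theorem \ref{ldp} and the Borel--Cantelli lemma, the distance from $A^{(2^j)}/a_{2^j}$ to $\mathcal K$ tends to $0$. If $n=s2^j$ with $s\in[1,2]$, then $A^{(n)}=s^{-3}A^{(2^j)}(s\,\cdot)$. The map $(s,\ell)\mapsto s^{-3}\ell(s\,\cdot)$ is continuous and preserves $\mathcal K$. So the whole sequence is relatively compact, and its limit points lie in $\mathcal K$.

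Now let $I(\ell)<1$. Given finitely many $f_i\in C_c(0,\infty)$, let $O_\delta$ be the set of all $\tilde\ell$ with $\max_i|\int f_i(\tilde\ell-\ell)|<\delta$. Since $a_{n_j}\sim\log j$, Theorem \ref{ldp} gives $\sum_j\PP(A^{(n_j)}/a_{n_j}\in O_\delta)=\infty$. Define $A^{[j]}$ from $N^{[j]}$ as $A^{(n_j)}$ is defined from $N$. By Lemma \ref{pieces}, the probabilities of the independent events $\{A^{[j]}/a_{n_j}\in O_{2\delta}\}$ also have an infinite sum, so infinitely many of them occur. By Lemma \ref{pieces} again, $A^{(n_j)}/a_{n_j}\in O_{3\delta}$ infinitely often. Using a countable dense family of test functions and relative compactness, we see that $\ell$ is a.s.\ a limit point. Finally, $\{I<1\}$ contains a countable dense subset of $\mathcal K$, by homogeneity.
\end{proof}

\begin{corollary}\label{limsup}
Almost surely,
\[
\limsup_{n\to\infty}\frac{N_n}{n^3\log\log n}=\frac{162}{\mathrm B(\frac13,\frac16)^3}\approx0.272,\qquad
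\limsup_{n\to\infty}\frac{\#B_n}{n^4\log\log n}=\frac{192}{\mathrm B(\frac14,\frac14)^4}\approx0.0635 .
\]
\end{corollary}

\begin{proof}
By \eqref{interp}, the two upper limits are the maxima of $\ell(1)$ and of $\int_0^1\ell$ over $\mathcal K$. Let $\kappa_1,\kappa_2\ge0$ satisfy
\begin{equation}\label{period}
\int_0^\infty(4t^3+\kappa_2t+\kappa_1^2)^{-1/2}\,dt=1 .
\end{equation}
There is then a strictly decreasing function $\wp$ on $(0,1]$ with $\wp'^2=4\wp^3+\kappa_2\wp+\kappa_1^2$ and $\wp(1)=0$, such that $\wp\sim x^{-2}$ and $\wp'\sim-2x^{-3}$ at $0$. It satisfies $\wp''=6\wp^2+\kappa_2/2$. Suppose that $I(\ell)<\infty$. Expand $(\ell''-12\wp\ell)^2\ge0$ and integrate by parts, using Lemma \ref{rate}(i) at $0$. This gives
\[
I(\ell)\ge\int_0^1\Big(\frac23\wp\ell''-4\wp^2\ell\Big)=\frac{2\kappa_1}3\,\ell(1)+\frac{\kappa_2}3\int_0^1\ell .
\]
Equality is attained. Indeed, $\ell(x)=-\wp'(x)\int_0^x\wp'^{-2}$ is a positive solution of $\ell''=12\wp\ell$ on $(0,1)$, of order $x^4$ at $0$. It is convex and increasing, and it extends smoothly to $x=1$. Its affine continuation beyond $1$ stays positive and gives equality.

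For $\kappa_2=0$, condition \eqref{period} reads $\kappa_1=\mathrm B(\frac13,\frac16)^3/108$. For $\kappa_1=0$, it reads $\kappa_2=\mathrm B(\frac14,\frac14)^4/64$. The two maxima are $3/(2\kappa_1)$ and $3/\kappa_2$ respectively.
\end{proof}

\subsection{The lower envelope of balls}

\begin{theorem}\label{chung}
Almost surely, $\displaystyle\liminf_{n\to\infty}\,(\log\log n)^3\,n^{-4}\,\#B_n=\frac{243}{64}$.
\end{theorem}

Lower tails reduce to a linear difference equation. Put $d=wh$, $\tilde d=w\tilde h$ and $Q^0=12w^{-2}-3$. The sequence $d$ is increasing, with $d_0=0$ and $d_k\sim10k^4$. The sequence $\tilde d$ is decreasing, with $\tilde d_k\sim4k^{-3}$. Both are rational functions of $k$. We have $\Delta d=Q^0d$ on $\N$, and $\Delta\tilde d=Q^0\tilde d$ on $\N\setminus\{1\}$.

\begin{lemma}\label{fk}
Let $g$ have finite support, and suppose that $\psi=\Psi g\le0$. Set $V=2\psi-g$ and $Q=12w^{-2}e^{-V}-3$. Define $y$ by $y_0=0$, $y_1=d_1$ and $\Delta y=Qy$ on $\N$.
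\begin{itemize}
\item[\rm(i)] The sequence $y$ is increasing. For any intervals $[a_i,b_i]$ with endpoints in $\N$ and disjoint interiors, $\E e^{\ip Ng}\le\prod_i\frac{d_{b_i}y_{a_i}}{d_{a_i}y_{b_i}}$.
\item[\rm(ii)] For $\delta>0$ there is $c_\delta>0$ such that, for all large $n$, if $g$ is supported in $[1,n]$ and $b=\lceil(1+\delta)n\rceil$, then $\E e^{\ip Ng}\ge c_\delta\,\E\exp\sum_{i<T_b}V(X_i)=c_\delta\,d_b/y_b$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $V=\psi+\Lambda\psi\le0$, so $Q>0$ and $y$ is increasing. The sequence $z=y/d$ solves $z=e^V\Pi z$. By optional stopping, $\E\exp\sum_{i<T_l}V(X_i)=d_l/y_l$. This quantity is nonincreasing in $l$, and it bounds $\E e^{\ip Ng}$ by Lemma \ref{tilt}(iii). This proves (i).

For (ii), a tree with law $\widehat\rho_l$, $l>n$, has no label in $[1,n]$ with probability $w_{l-n}/w_l$. So $|V_l|\le C_\delta nl^{-3}$ for $l\ge(1+\delta/2)n$. The visits to such labels contribute at most $C_\delta$ to $\E_b\sum_i|V(X_i)|$. From $b$, the chain visits no other label with a probability bounded away from $0$. Hence $\E_b\exp\sum_iV(X_i)\ge c_\delta$, and we apply the Markov property at $T_b$.
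\end{proof}

\begin{proposition}\label{laplace}
If $s=s_n\to0$ and $s^{1/4}n\to\infty$, then $\log\E e^{-s\#B_n}\sim-\sqrt6\,s^{1/4}n$.
\end{proposition}

\begin{proof}
Take $g=-s\one_{[1,n]}$ in Lemma \ref{fk}, and fix a small $\delta>0$.

Define $\gamma\sim\sqrt s$ by $(1-e^{-\gamma})^2=1-e^{-s}$. For the constant sequence $\phi=-\gamma$ we have $F\phi\le-\gamma+\log(2-e^{-\gamma})=-s\le g$. By Lemma \ref{tilt}(ii), $\psi\ge-\gamma$, so $V\ge-2\gamma$. Let $\mu\sim\sqrt6\,s^{1/4}$ solve $\frac13+\frac23\cosh\mu=e^{2\gamma}$. Since $\Pi(k,k)\le1/3$ and $\Pi(k,k+1)\ge\Pi(k,k-1)$, the process $e^{\mu X_i-2\gamma i}$ is a submartingale. Hence $\E e^{-2\gamma T_b}\ge e^{-\mu b}$, and Lemma \ref{fk}(ii) gives $\E e^{\ip Ng}\ge c_\delta e^{-\mu\lceil(1+\delta)n\rceil}$.

For the upper bound, let $\chi\in C_c^\infty(0,1)$ satisfy $\one_{[\delta,1-\delta]}\le\chi\le1$, and take $\phi=-(1-\delta)\sqrt s\,\chi(\cdot/n)$. For large $n$, $F\phi$ vanishes outside $[1,n]$, and \eqref{taylor} gives
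\[
F\phi\ge-C_\delta\sqrt s\,n^{-2}-(1-\delta)^2s-Cs^{3/2}\ge-s .
\]
Thus $\psi\le\phi$, and $Q\ge-3V\ge6(1-2\delta)\sqrt s$ on $[\delta n,(1-\delta)n]$. Write this last bound as $2\cosh\mu'-2$. Since $y$ is increasing, it grows across this interval by a factor at least $\cosh(\mu'((1-2\delta)n-2))$, whereas $d$ grows by a bounded factor. Apply Lemma \ref{fk}(i), and let $\delta\to0$ in both bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chung}]
Let $a_n=\log\log n$ and $Z_n=a_n^3n^{-4}\#B_n$. By Proposition \ref{laplace}, $a_n^{-1}\log\E e^{-ta_nZ_n}\to-\sqrt6\,t^{1/4}$ for all $t>0$. We deduce that, for every $z>0$,
\begin{equation}\label{smallball}
\frac1{a_n}\log\PP(Z_n\le z)\longrightarrow\inf_{t>0}\big(tz-\sqrt6\,t^{1/4}\big)=-\Big(\frac{243}{64z}\Big)^{1/3}.
\end{equation}
The upper bound is Markov's inequality. For the lower bound, note that $Z_n\to\frac{\sqrt6}4t^{-3/4}$ in probability under the law with density proportional to $e^{-ta_nZ_n}$, because $t^{1/4}$ is differentiable. Then choose $t$ so that this limit is slightly smaller than $z$.

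If $z<243/64$, the probabilities in \eqref{smallball} are summable along $n=\lfloor\lambda^j\rfloor$, for every $\lambda>1$. As $\#B_n$ is monotone, letting $\lambda\downarrow1$ gives $\liminf Z_n\ge z$. If $z>243/64$, their sum along $(n_j)$ diverges. Since $N^{[j]}\le N$, infinitely many of the independent events $\{a_{n_j}^3n_j^{-4}\sum_{k\le n_j}N_k^{[j]}\le z\}$ then occur. Lemma \ref{pieces} gives $\liminf Z_n\le z$.
\end{proof}

\subsection{The lower envelope of spheres}

\begin{theorem}\label{test}
Let $(\eps_n)$ be positive and nonincreasing. Almost surely, $\liminf_nN_n/(\eps_nn^3)$ equals $\infty$ if $\sum_n\eps_n^2/n<\infty$, and equals $0$ otherwise.
\end{theorem}

The critical order is thus $n^3/\sqrt{\log n}$. The reason is that spheres, unlike balls, have a polynomial lower tail.

\begin{proposition}\label{smallsphere}
There are constants $m_0,K$ with the following properties. Write $E_{n,m}=\{N_n\le Km^3\}$. For integers $m_0\le m\le n/16$ and $m_0\le m'\le n'/16$,
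\begin{itemize}
\item[\rm(i)] $\PP(E_{n,m})\asymp(m/n)^7$;
\item[\rm(ii)] $\PP(\min_{n\le k\le2n}N_k\le m^3)\le C(m/n)^6$;
\item[\rm(iii)] $\PP(E_{n,m}\cap E_{n',m'})\le C(m/n)^7(m'/(n'-n))^7$, provided that either $n'\ge4n$, or $m'=m$ and $n+2m\le n'\le2n$.
\end{itemize}
\end{proposition}

\begin{proof}
{\it Step 1: a comparison.} In the setting of Lemma \ref{fk}, let $f$ be positive and decreasing on $[a,b]$, with $\Delta f_l\le Q_lf_l$ for $a<l<b$. The Wronskian $y_{l+1}f_l-y_lf_{l+1}$ is nondecreasing for $a\le l<b$, and it is at least $y_a(f_a-f_{a+1})$ at $l=a$. Dividing by $f_lf_{l+1}$ and summing, we get
\[
\frac{y_b}{y_a}\ge(f_a-f_{a+1})\,f_b\sum_{l=a}^{b-1}\frac1{f_lf_{l+1}} .
\]
Let $b-a\ge m$ and $\bar m\in[m,2m]$. The choices $f_l=d_{b-l+\bar m}$ and $f_l=\tilde d_{l-a+\bar m}$ give
\begin{equation}\label{growth}
\frac{y_b}{y_a}\ge\begin{cases}c\,((b-a)/m)^3&\text{if }Q_l\ge Q^0_{b-l+\bar m}\text{ for }a<l<b,\\[2pt]
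c\,((b-a)/m)^4&\text{if }Q_l\ge Q^0_{l-a+\bar m}\text{ for }a<l<b.\end{cases}
\end{equation}

{\it Step 2: upper bounds.} In this step we allow $m_0\le m\le n/8$. For integers $m_\pm\in[m,2m]$, we glue two shifted solutions of \eqref{rec}:
\[
u_l=w_{n-l+m_-}\quad(l\le n),\qquad u_l=w_{l-n-1+m_+}\quad(l>n).
\]
The sequence $\phi=\log(u/w)$ is admissible, and $e^{F\phi(l)}=u_l(1-\frac1{12}\sum u_j)$, the sum being over $j\ge1$ with $|j-l|\le1$. By \eqref{rec}, $F\phi\ge g$, where $g$ is supported in $\{n,n+1\}$ and
\[
e^{g_n}=1-\frac{w_{m_-}(w_{m_+}-w_{m_--1})}{12},\qquad e^{g_{n+1}}=1-\frac{w_{m_+}(w_{m_-}-w_{m_+-1})}{12}.
\]
So $\psi=\Psi g\le\phi$, and in particular $\psi_n,\psi_{n+1}\le0$. Cutting a tree at its first vertices with label $n$ or $n+1$, we see that $\psi\le0$ everywhere. Outside the support of $g$ we have $Q\ge12u^{-2}-3$. Lemma \ref{fk}(i) and \eqref{growth}, applied on $[\lceil n/2\rceil,n]$ and $[n+1,2n]$, yield
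\begin{equation}\label{seven}
\E e^{\ip Ng}\le C(m/n)^7 .
\end{equation}

For $(m_-,m_+)=(m,2m)$ and $(2m,m)$ we find $(g_n,g_{n+1})=\pm\frac1{2m^2}(-1,1)+O(m^{-3})$. If $m_0$ is large, adding the two corresponding bounds \eqref{seven} gives
\[
\E\Big[e^{|N_{n+1}-N_n|/(4m^2)}\,\one_{\{N_n\wedge N_{n+1}\le2m^3\}}\Big]\le C(m/n)^7 .
\]
Set $S_k=(2-N_k/m^3)^+$. The last bound, used at each $k\in[n,2n]$, shows that $\E S_n\le C(m/n)^7$ and $\E|S_{k+1}-S_k|\le Cm^{-1}(m/n)^7$. On the event in (ii) we have $S_n+\sum_{n\le k<2n}|S_{k+1}-S_k|\ge1$. This proves (ii).

{\it Step 3: the lower bound.} From now on $(m_-,m_+)=(m,m+1)$. Then $u_l=w_{|l-n|+m}$ and $g=-s_m\one_{\{n\}}$, with $s_m\sim\frac83m^{-3}$. Let $\phi'=\log(u/2)\le0$. Since the entries of $M$ are at most $1/3$,
\[
e^{F\phi'(l)}=\frac{u_l}2\Big(1+M\big(1-\tfrac u2\big)(l)\Big)\le u_l\Big(1-\frac{u_{l-1}+u_l+u_{l+1}}{12}\Big)=e^{g_l}.
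\]
By Lemma \ref{tilt}(ii), $\psi\ge\phi'$, so that $Q\le48(wu)^{-2}-3$.

Let $a=\lceil n/2\rceil$. Let $\bar y$ be the increasing sequence that equals $d_l$ on $[0,a]$, is proportional to $\tilde d_{n-l+m}$ on $[a,n]$, and is proportional to $d_{l-n+m}$ on $[n,2n]$. Put $\bar Q=\Delta\bar y/\bar y$. Then $Q_a\le\bar Q_a+C/n$, and $Q_l\le\bar Q_l+Cn^{-2}$ for all other $l\in[1,2n)$. At $l=n$ this holds for large $m_0$ because $\bar Q_n\sim1/m$, whereas $Q_m^0=O(m^{-2})$. The ratios $r_l=y_{l+1}/y_l\ge1$ obey $r_l=2+Q_l-1/r_{l-1}$, with $1/r_0=0$, and similarly for the ratios $\bar r_l$ of $\bar y$. By induction,
\[
r_l-\bar r_l\le\sum_{k\le l}(Q_k-\bar Q_k)^+\le C/n .
\]
Thus $y_{2n}\le C\bar y_{2n}\le Cd_{2n}(n/m)^7$. Lemma \ref{fk}(ii) with $\delta=1$, together with \eqref{seven}, now gives $\E e^{-s_mN_n}\asymp(m/n)^7$. For large $m_0$ we have $(s_m-s_{2m})m^3\ge1$, whence
\[
\E e^{-s_mN_n}-e^{-K}\,\E e^{-s_{2m}N_n}\le\PP(E_{n,m})\le e^{Km^3s_m}\,\E e^{-s_mN_n}.
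\]
This proves (i) when $K$ is large enough.

{\it Step 4: two spheres.} Take $g=-s_m\one_{\{n\}}-s_{m'}\one_{\{n'\}}$. As $\Psi$ is increasing, Step 2 gives $Q_l\ge Q^0_{|l-n|+m}\vee Q^0_{|l-n'|+m'}$ for $l\ne n,n'$. We apply Lemma \ref{fk}(i) and \eqref{growth} on four intervals. Two of them are $[\lceil n/2\rceil,n]$ and $[n',2n']$. The other two are $[n,2n]$ and $[\lceil n'/2\rceil,n']$ in the first case of (iii), and the two halves of $[n,n']$ in the second case. We obtain $\E e^{\ip Ng}\le C(m/n)^7(m'/(n'-n))^7$, and (iii) follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{test}]
Suppose that the series converges, so that $\sum_j\eps_{2^j}^2<\infty$. Given $L>0$, apply Proposition \ref{smallsphere}(ii), for large $j$, with $n=2^j$ and $m=m_0\vee\lceil2^{j+1}(L\eps_{2^j})^{1/3}\rceil$. The resulting bounds are summable in $j$. Hence $N_n\ge L\eps_nn^3$ for all large $n$.

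Suppose now that the series diverges. We may multiply $(\eps_n)$ by an arbitrarily small constant, so it suffices to show that the lower limit is at most $K$ when $\eps_1\le16^{-3}$. Let $m_j=\lfloor8^j\eps_{2\cdot8^j}^{1/3}\rfloor$, and keep only the indices $j$ with $m_j\ge m_0$. The sum of $(m_j8^{-j})^6$ over these indices still diverges. Let $Z_j$ be the number of $n\in(8^j+2m_j\Z)\cap[8^j,2\cdot8^j]$ for which $E_{n,m_j}$ occurs. Each such $n$ satisfies $N_n\le K\eps_nn^3$. By Proposition \ref{smallsphere},
\[
\E Z_j\asymp(m_j8^{-j})^6,\qquad\E Z_j^2\le C\,\E Z_j,\qquad\E Z_jZ_{j'}\le C\,\E Z_j\,\E Z_{j'}\quad(j\ne j').
\]
The Paley--Zygmund inequality, applied to partial sums as in \cite{KS}, shows that $\sum_jZ_j=\infty$ with positive probability.

Finally, cut $\Theta$ at the spine vertices with indices $T_2,T_3,\ldots$. The pieces are independent and finite, and removing finitely many of them does not change $N_n$ for large $n$. By Kolmogorov's zero--one law, the lower limit is at most $K$ almost surely.
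\end{proof}

\end{document}
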